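# A short proof that $v$-adic Carlitz multiple polylogarithms are graded by weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ be any finite place of $K=\mathbb F_q(\theta)$. Tsui, and independently Adam and Estienne, proved that all $\overline K$-linear relations among $v$-adic Carlitz multiple polylogarithms at algebraic points come from $K$-linear relations among values of equal weight. We give a short, self-contained proof. It uses no transcendence criterion, and its deepest input is Riemann's inequality for function fields.

## 1. Introduction

Let $K=\mathbb F_q(\theta)$, and let $v=v(\theta)\in\mathbb F_q[\theta]$ be monic and irreducible. Let $\mathbb C_v$ be the completion of an algebraic closure of $K_v$, with absolute value $|\cdot|$. Fix an embedding $\overline K\subset\mathbb C_v$.

A *word* is a sequence $a=((s_1,u_1),\dots,(s_r,u_r))$, where $r\ge0$, the $s_j$ are positive integers, and the $u_j\in\overline K^\times$ satisfy $|u_j|\le1$ and $|u_1|<1$. Its weight is $\operatorname{wt}a=s_1+\dots+s_r$. Put
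$$\ell_0(t)=1,\qquad \ell_i(t)=(t-\theta^q)(t-\theta^{q^2})\cdots(t-\theta^{q^i}).$$
The $v$-adic Carlitz multiple polylogarithm attached to $a$ is
$$Z_a=\operatorname{Li}_{(s_1,\dots,s_r)}(u_1,\dots,u_r)_v=\sum_{i_1>\dots>i_r\ge0}\ \prod_{j=1}^r\frac{u_j^{q^{i_j}}}{\ell_{i_j}(\theta)^{s_j}}\in\mathbb C_v,\qquad Z_\varnothing=1.$$
Let $\mathcal L_{v,w}$ and $\overline{\mathcal L}_{v,w}$ be the $K$-span and the $\overline K$-span of the $Z_a$ of weight $w$. Let $\mathcal L_v$ and $\overline{\mathcal L}_v$ be the corresponding spans of all the $Z_a$.

**Theorem** ([Tsu, Theorem 1.2]). *For every finite place $v$,*
$$\overline{\mathcal L}_v=\overline K\oplus\bigoplus_{w\ge1}\overline{\mathcal L}_{v,w}$$
*is a graded $\overline K$-algebra, and the canonical map $\overline K\otimes_K\mathcal L_v\to\overline{\mathcal L}_v$ is an isomorphism.*

### Previous work

Chang [Cha] proved the analogue at the infinite place, using the Anderson–Brownawell–Papanikolas (ABP) criterion [ABP]. Chen [Che] proved a $v$-adic ABP criterion and deduced the Theorem for $\deg v=1$. For such places, Matsuzuki [Mat] has since obtained algebraic independence results from Chen's criterion.

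Two proofs are known for arbitrary $v$.

- Tsui [Tsu] applies Chen's criterion. This requires entire functions, and the standard deformations of the $Z_a$ are not $v$-adically entire. Tsui therefore constructs two-variable deformations over an extension of $\overline K(t)$ of degree $\deg v$. Trace coordinates convert these into entire solutions of block Frobenius systems.
- Adam and Estienne [AE] use Mahler's method. In positive characteristic, that method rests on analogues of Nishioka's theorem; see [Fer, Est]. I know [AE] only through [Tsu, Remark 1.5], so my comparison with it concerns the method alone.

### What is new

The contribution of this paper is the proof, which has three steps.

1. A relation among the $Z_a$ is a relation among the values at $t=\theta$ of the standard deformations $f_a(t)$. Taking $q$-th roots gives relations at all the points $\theta^{1/q^n}$, with integral coefficients of *bounded* size (Lemma 2).
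2. Because of this bound, any one sufficiently good rational approximation to $(f_a)$ satisfies these relations exactly for large $n$. Dirichlet's approximation argument then yields a relation among the $f_a$ themselves (Lemma 3 and Proposition 4).
3. The poles at the points $\theta^{q^N}$ and one Moore matrix give the grading and the descent to $K$ together (Section 5).

Step 2 is the main new point. It replaces the ABP criterion and Nishioka's theorem by about a page of argument, given here in full. It needs no entire functions, so the period $\widetilde\pi_v$, the series $\Omega_v$, the second variable and the trace coordinates all disappear. The degree of $v$ plays no role.

Several ideas are borrowed. The $f_a$ are the series of Papanikolas [Pap] and Chang [Cha], without the usual power of $\Omega$. The plan of lifting a relation, and the use of the points $\theta^{1/q^n}$, come from [ABP]. Isolating the top weight at $\theta^{q^N}$ comes from [Cha]. The divisibility of $v(x)-v(y)$ by $x-y$ is also exploited in [Tsu]. Testing a relation against simultaneous approximations goes back to Hermite. No result from these papers is used to prove the Theorem.

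## 2. The deformation

In Sections 2–4 we fix a relation
$$\sum_{a\in J}c_aZ_a=0,\qquad c_a\in\overline K, \tag{1}$$
where $J$ is a finite set of words of maximal weight $w\ge1$. For $a\ne\varnothing$, let $a'$ be $a$ with its last letter removed. By adding words with coefficient zero, we may assume that $J$ is stable under $a\mapsto a'$. In particular $\varnothing\in J$. All vectors are indexed by $J$.

Put $\xi_n=\theta^{1/q^n}$ for $n\ge0$. Since $|\theta|\le1$ and $x-y$ divides $v(x)-v(y)$ in $\mathbb F_q[x,y]$, we have
$$|\theta^{q^m}-\theta^{q^k}|\ \ge\ |v^{q^m}-v^{q^k}|\ \ge\ |v|^{q^m}\qquad(m,k\in\mathbb Z,\ m\ne k). \tag{2}$$
In particular,
$$|\ell_i(\xi_n)|\ge|v|^{i/q^n}\ge|v|^i. \tag{3}$$

For $G\in\overline K[t]$, let $\|G\|$ be the Gauss norm, the largest absolute value of a coefficient. Then $|G(x)|\le\|G\|$ whenever $|x|\le1$. The Gauss norm is multiplicative, so it extends to $\overline K(t)$. Let $\mathcal G$ be the completion of $\overline K(t)$ for this norm. Every $\ell_i$ and every nonzero element of $\mathbb F_q(t)$ has norm $1$. The norm of a vector is the largest norm of an entry.

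For $a\in J$, define
$$f_a=\sum_{i_1>\dots>i_r\ge0}\ \prod_{j=1}^r\frac{u_j^{q^{i_j}}}{\ell_{i_j}(t)^{s_j}},\qquad f_\varnothing=1,$$
and let $f$ be the column $(f_a)$. Choose $\eta<1$ such that $|u_1|\le\eta$ for all nonempty $a\in J$. Each of the finitely many terms with $i_1=i$ has the form
$$G/\ell_i^{\,w},\qquad G\in\overline K[t],\quad\|G\|\le\eta^{q^i}. \tag{4}$$
Hence the series converges in $\mathcal G$. By (3), it also converges in $\mathbb C_v$ when $t=\xi_n$ is substituted term by term. We write $f_a(\xi_n)$ for this sum, so that $f_a(\xi_0)=Z_a$.

**Lemma 1.** *Let $P\in\overline K[t]^J$ be a row.*

(a) $\displaystyle\limsup_{n\to\infty}|P(\xi_n)f(\xi_n)|\le\|Pf\|$.

(b) *If $Pf=0$, then $\displaystyle\sum_{\operatorname{wt}a=w}P_a(\theta^{q^N})\,Z_a^{q^N}=0$ for every $N\ge1$.*

*Proof.* We may scale $P$ so that $\|P\|\le1$. Let $S_n\in\overline K(t)$ be obtained from $Pf$ by discarding all terms with $i_1>n$. By (4), $\ell_n^wS_n$ is a polynomial, and
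$$\|\ell_n^wS_n\|=\|S_n\|\le\max(\|Pf\|,\eta^{q^n}). \tag{5}$$

(a) By (3) and (5),
$$|S_n(\xi_n)|\le|v|^{-wn/q^n}\max(\|Pf\|,\eta^{q^n}),$$
and the right side tends to $\|Pf\|$. At $t=\xi_n$ the discarded terms contribute at most $\sup_{i>n}\eta^{q^i}|v|^{-wi}$, which tends to $0$.

(b) Put $x=\theta^{q^N}$, and put $\ell_i^*=\ell_i/(t-x)$ for $i\ge N$. For $n\ge N$, let $\sigma_n$ be the value at $t=x$ of
$$(t-x)^wS_n=\ell_n^wS_n/(\ell_n^*)^w.$$
By (2) and (5), $|\sigma_n|\le\eta^{q^n}|v|^{-wnq^N}$. Thus $\sigma_n\to0$.

We now compute this limit term by term. A term of $f_a$ has a pole at $x$ of order $\sum_{j:\,i_j\ge N}s_j\le w$. So it contributes to $\sigma_n$ only if $\operatorname{wt}a=w$ and all $i_j\ge N$. For such a term, write $i_j=N+h_j$ and use
$$\ell_{N+h}^*(x)=\ell_{N-1}(x)\,\ell_h(\theta)^{q^N}.$$
This gives $\lim\sigma_n=\ell_{N-1}(x)^{-w}\sum_{\operatorname{wt}a=w}P_a(x)Z_a^{q^N}$. ∎

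## 3. Relations with bounded integral coefficients

Let $E$ be the finite extension of $K$ generated by the $c_a$ and all the $u_j$ occurring in $J$. It need not be separable. Let $\mathfrak p$ be the place of $E$ defined by $|\cdot|$, and let $R$ be the ring of elements of $E$ with no pole outside $\mathfrak p$. The inclusion $R\subset E$ has three standard properties, analogous to those of $\mathbb Z\subset\mathbb Q$.

- **(R1)** Every nonzero $x\in R$ has $|x|\ge1$.
- **(R2)** $E$ is the fraction field of $R$. In particular, $|\cdot|$ is unbounded on $R$.
- **(R3)** For every $\varepsilon>0$, the group $E/(R+\{x\in E:|x|<\varepsilon\})$ is finite.

Indeed, (R1) holds because a nonzero function with a zero must have a pole. The other two follow from Riemann's inequality [Sti, §1.4]: there is a constant $\gamma$ such that $\dim L(\mathfrak d)\ge\deg\mathfrak d-\gamma$ for every divisor $\mathfrak d$ of $E$. Here $L(\mathfrak d)$ is the Riemann–Roch space, and dimensions and degrees are taken over $\mathbb F_q$.

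For (R2), let $x\in E^\times$ have polar divisor $\mathfrak d$. For large $m$ there is a nonzero $y\in L(m\mathfrak p-\mathfrak d)$, and then $y,xy\in R$. For (R3), write $\mathfrak p^k=\{x\in E:\operatorname{ord}_{\mathfrak p}x\ge k\}$ and fix $k\ge1$. For every $m\ge0$, the space $L(m\mathfrak p)\subset R$ embeds in $\mathfrak p^{-m}/\mathfrak p^k$ with codimension at most $k\deg\mathfrak p+\gamma$. This bound does not depend on $m$, so it also bounds $\dim E/(R+\mathfrak p^k)$.

Let $\widetilde R=\bigcup_{n\ge0}R^{1/q^n}\subset\overline K$. This ring is stable under $q$-th roots and still satisfies (R1). By (R2), we can fix a nonzero $\delta\in R$ such that $\delta\theta$, all $\delta c_a$ and all $\delta u_j$ lie in $R$. Note that $\delta x\in R$ implies $\delta x^{1/q^n}\in\widetilde R$ for all $n\ge0$.

**Lemma 2.** *There are a constant $B\ge1$, rows $\rho_n\in\widetilde R^J$ and scalars $\lambda_n\in\overline K^\times$ such that, for all $n\ge0$,*
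$$\rho_nf(\xi_n)=0,\qquad\|\rho_n\|\le B,\qquad\rho_{n,a}^{\,q^n}=\lambda_nc_a\ \text{ whenever }\operatorname{wt}a=w.$$

*Proof.* For $i,n\ge1$ we have $\ell_i(\xi_{n-1})^{1/q}=(\xi_n-\theta)\,\ell_{i-1}(\xi_n)$. Separating the terms with $i_r\ge1$ from those with $i_r=0$ gives
$$f_a(\xi_{n-1})^{1/q}=\frac{f_a(\xi_n)}{(\xi_n-\theta)^{\operatorname{wt}a}}+\frac{u_r^{1/q}f_{a'}(\xi_n)}{(\xi_n-\theta)^{\operatorname{wt}a'}},$$
where the last term is omitted for $a=\varnothing$. Taking $q$-th roots of vectors entrywise, we can write this as
$$\delta^{w+1}(\xi_n-\theta)^wf(\xi_{n-1})^{1/q}=M_nf(\xi_n). \tag{6}$$
Row $a$ of the matrix $M_n$ has the entry $\delta^{w+1}(\xi_n-\theta)^{w-\operatorname{wt}a}$ in column $a$, the entry $\delta^{w+1}u_r^{1/q}(\xi_n-\theta)^{w-\operatorname{wt}a'}$ in column $a'$, and zeros elsewhere. These entries lie in $\widetilde R$ and have absolute value at most $|\delta|^{w+1}$.

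Define
$$\rho_0=(\delta c_a)_a,\qquad\rho_n=\rho_{n-1}^{1/q}M_n.$$
Then $\rho_n\in\widetilde R^J$, and $\rho_nf(\xi_n)=0$ by (1), (6) and induction. Since $\|\rho_n\|\le|\delta|^{w+1}\|\rho_{n-1}\|^{1/q}$, we may take $B=\max(\|\rho_0\|,|\delta|^{2w+2})$.

Finally, a word $a$ of weight $w$ is not of the form $b'$ with $b\in J$. Hence $\rho_{n,a}=\delta^{w+1}\rho_{n-1,a}^{1/q}$ for such $a$, and the last assertion follows by induction. ∎

## 4. Lifting the relation

The next lemma is a form of Dirichlet's theorem on simultaneous approximation.

**Lemma 3.** *For every $\varepsilon>0$ there are a nonzero $D\in R[t]$ and a column $A\in R[t]^J$ with $\|Df-A\|<\varepsilon$.*

*Proof.* Put $F=\mathbb F_q(t)$, and let $FR$ and $FE$ be the $F$-spans of $R$ and $E$ in $\mathcal G$. Let $\mathcal T$ be the closure of the ring $FE$. For $k\ge1$, the polynomial $t-\theta^{q^k}$ divides $v(t)-v(\theta)^{q^k}$ in $E[t]$. The latter has the inverse
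$$\sum_{m\ge0}v(\theta)^{mq^k}\,v(t)^{-m-1}\in\mathcal T.$$
So every $\ell_i$ is invertible in $\mathcal T$, and every $f_a$ lies in $\mathcal T$.

Since nonzero elements of $F$ have norm $1$, the ball $U=\{g\in\mathcal T:\|g\|<\varepsilon\}$ is an $F$-subspace. By density, $\mathcal T=FE+U$. Hence the $F$-space
$$V=\mathcal T/(FR+U)$$
is spanned by the image of $E$, which is finite by (R3).

On the other hand, every finite-dimensional $F$-subspace of $\mathcal G$ is bounded, so $FR$ has infinite dimension by (R2). Therefore the $F$-linear map $FR\to V^J$, $D\mapsto Df$, has a nonzero kernel. This gives a nonzero $D\in FR$ and a column $A\in(FR)^J$ with $\|Df-A\|<\varepsilon$. Multiplying by a common denominator in $\mathbb F_q[t]$ does not change the norm, and finishes the proof. ∎

**Proposition 4.** *There are $n\ge0$ and a row $P\in\overline K[t]^J$ such that $Pf=0$ and $P(\xi_n)=\rho_n$.*

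*Proof.* Call a column $A\in R[t]^J$ *good* if $\|Df-A\|<1/B$ for some $D\in R[t]$. We first show that each good $A$ satisfies
$$\rho_nA(\xi_n)=0\quad\text{for all sufficiently large }n. \tag{7}$$
Let $d\ge0$ bound the degrees of the entries of $A$. Since $\delta^{1/q^n}$ and $\delta^{1/q^n}\xi_n$ lie in $\widetilde R$, so does
$$x_n=\delta^{d/q^n}\rho_nA(\xi_n)=\delta^{d/q^n}\rho_n\bigl(A(\xi_n)-D(\xi_n)f(\xi_n)\bigr).$$
Apply Lemma 1(a) to each entry $A_af_\varnothing-Df_a$ of $A-Df$. As $|\delta|^{d/q^n}\to1$, we obtain
$$\limsup_{n\to\infty}|x_n|\le B\,\|A-Df\|<1.$$
By (R1) for $\widetilde R$, we have $x_n=0$ for large $n$. This proves (7).

Choose finitely many good columns that form a basis of the $\overline K(t)$-span of all good columns. Complete them with standard basis vectors to a square polynomial matrix $X(t)$ with $\det X\ne0$. The $\xi_n$ are distinct, so we can fix $n$ such that $\det X(\xi_n)\ne0$ and $\rho_nA(\xi_n)=0$ for each chosen good column $A$. Put
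$$P(t)=\frac{\det X(t)}{\det X(\xi_n)}\;\rho_n\,X(\xi_n)\,X(t)^{-1}.$$
This row has polynomial entries by Cramer's rule, and $P(\xi_n)=\rho_n$. The row $PX$ is a scalar multiple of $\rho_nX(\xi_n)$. So $P$ annihilates the chosen good columns, and hence all good columns.

Now let $0<\varepsilon<1/B$, and take $D$ and $A$ from Lemma 3. Then $A$ is good, and $\|D\|\ge1$ by (R1). Therefore
$$\|Pf\|\le\|D\,Pf\|=\|P(Df-A)\|\le\|P\|\,\varepsilon.$$
Since $P$ does not depend on $\varepsilon$, we conclude that $Pf=0$. ∎

## 5. Proof of the Theorem

Call a linear relation among the $Z_a$ *homogeneous* if all its words have the same weight.

**Claim.** *Every $\overline K$-linear relation among the $Z_a$ is a $\overline K$-linear combination of homogeneous $K$-linear relations.*

We use induction on the maximal weight $w$. For $w=0$ the relation is trivial, because $Z_\varnothing=1$. So consider a relation (1) with $w\ge1$, and take $n$ and $P$ from Proposition 4. Let $e_1,\dots,e_m\in\overline K$ be a basis of the $\mathbb F_q$-span of the coefficients of $P$, and write
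$$P_a=\sum_{k=1}^me_k\,p_{k,a}(t),\qquad p_{k,a}\in\mathbb F_q[t].$$
Put
$$y_k=\sum_{\operatorname{wt}a=w}p_{k,a}(\theta)\,Z_a.$$
Lemma 1(b) says that $\sum_ke_ky_k^{q^N}=0$ for all $N\ge1$. Taking $N=m-i$ and raising to the power $q^i$, we get
$$\sum_{k=1}^me_k^{q^i}\,y_k^{q^m}=0\qquad(0\le i<m).$$
The Moore matrix $(e_k^{q^i})$ is invertible. Otherwise, a nonzero polynomial $\sum_{i<m}\beta_iz^{q^i}$ would vanish on the $q^m$ elements of the $\mathbb F_q$-span of the $e_k$, although its degree is less than $q^m$. Hence
$$y_1=\dots=y_m=0.$$
These are homogeneous $K$-linear relations of weight $w$. For $\operatorname{wt}a=w$, Lemma 2 gives
$$c_a=\lambda_n^{-1}P_a(\xi_n)^{q^n}=\sum_{k=1}^m\lambda_n^{-1}e_k^{q^n}\,p_{k,a}(\theta).$$
So the weight $w$ part of (1) is a $\overline K$-linear combination of the relations $y_k=0$. Subtracting it leaves a relation of smaller maximal weight, and the Claim follows.

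The Claim says that the natural surjection
$$\bigoplus_{w\ge0}\overline K\otimes_K\mathcal L_{v,w}\longrightarrow\overline{\mathcal L}_v \tag{8}$$
is injective. Its summand of weight $w$ has image $\overline{\mathcal L}_{v,w}$, and $\overline{\mathcal L}_{v,0}=\overline K$. This gives the direct sum decomposition. The map (8) also factors through a surjection onto $\overline K\otimes_K\mathcal L_v$, so $\overline K\otimes_K\mathcal L_v\to\overline{\mathcal L}_v$ is an isomorphism.

It remains to recall why multiplication respects weight. Multiply the series for $Z_a$ and $Z_b$, and group the terms by the relative order of the two sets of indices. When two indices coincide, their letters $(s,u)$ and $(\tilde s,\tilde u)$ merge into $(s+\tilde s,u\tilde u)$. The first letter of each resulting sequence involves the first letter of $a$ or of $b$, so the sequence is again a word. Thus $Z_aZ_b$ is a finite sum of values of weight $\operatorname{wt}a+\operatorname{wt}b$. ∎

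## 6. Multiple zeta values

The other results of [Tsu], namely Theorem 1.3 and Corollary 1.4 there, follow as in [Che, Tsu]. Let $\mathcal Z_{v,w}$ be the $K$-span of the Chang–Mishiba $v$-adic multiple zeta values of weight $w$. Put $\mathcal Z_{v,0}=K$ and $\mathcal Z_v=\sum_w\mathcal Z_{v,w}$, and let bars denote $\overline K$-spans. In this section only, we use two published facts.

- Every $v$-adic multiple zeta value of weight $w$ is a $K$-linear combination of convergent star values of weight $w$ ([CM, Theorem 5.2.5 and Definition 6.1.1] and [CCM, Remark 5.2.1]). These are the series defining the $Z_a$, summed instead over $i_1\ge\dots\ge i_r\ge0$.
- The $q$-shuffle relations give $\mathcal Z_{v,w}\mathcal Z_{v,w'}\subset\mathcal Z_{v,w+w'}$ ([CCM, Theorem 1.2.3]).

**Corollary.** *For every finite place $v$, the algebra $\overline{\mathcal Z}_v=\overline K\oplus\bigoplus_{w\ge1}\overline{\mathcal Z}_{v,w}$ is graded, and $\overline K\otimes_K\mathcal Z_v\to\overline{\mathcal Z}_v$ is an isomorphism. Every $Z_a$ and every $v$-adic multiple zeta value of positive weight is zero or transcendental over $K$.*

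*Proof.* Merging the letters at equal indices writes a star value as a sum of values $Z_a$ of the same weight. Hence $\mathcal Z_{v,w}\subset\mathcal L_{v,w}$. So (8) restricts to an isomorphism $\bigoplus_w\overline K\otimes_K\mathcal Z_{v,w}\to\overline{\mathcal Z}_v$, and the first statement follows as before. The second holds because $\overline K\cap\overline{\mathcal L}_{v,w}=0$ for $w\ge1$. ∎
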